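\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sd}{\mathbb{S}_d}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Var}{\mathscr{V}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\End}{\mathtt{End}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Abn}{\mathrm{Abn}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tp}{top}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Lem}[Teo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Rem}[Teo]{Remark}
\numberwithin{equation}{section}

\title[Sub-Finsler spheres and singular geodesics]{Regularity of sub-Finsler spheres in the presence of singular geodesics}
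\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 53C60, 22E25, 28A75, 14P10}
\keywords{Carnot groups, sub-Finsler geometry, rectifiability, Sobolev regularity, abnormal geodesics}

\begin{document}

\begin{abstract}
Le Donne and Nicolussi Golo proved that the sphere of a sub-Finsler Carnot group is a Euclidean Lipschitz graph near each point that is reached only by regular geodesics.
We weaken this hypothesis in every step, and we obtain results without it in low step.
In step at most three, for every norm, the sphere is countably rectifiable and is a Lipschitz graph near each point of an open dense subset.
The same holds in step four for norms of class $C^{1,1}$.
In step two, for every norm, the distance from the identity is in the Euclidean Sobolev space $W^{1,3}_{\rm loc}$ and the sphere has finite area.
This proves the rectifiability conjecture for spheres in all groups of step two.
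Finally, we construct examples showing that the exponent $3$ is optimal.
They also disprove a conjecture of Le Donne and Nalon on the growth of the Lipschitz constant near the abnormal set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a stratified group of dimension $n$ and step $s$, with Lie algebra $\g=V_1\oplus\dots\oplus V_s$.
A norm on $V_1$ defines a sub-Finsler distance $d$ on $G$.
We write $d_0:=d(0,\cdot)$, $\Sd:=\{d_0=1\}$ and $B_d:=\{d_0<1\}$.
We identify $G$ with $\R^n$ by exponential coordinates.
Lipschitz maps, cones, Sobolev spaces and Hausdorff measures are always the Euclidean ones.

The main theorem of Le Donne and Nicolussi Golo \cite[Theorems 1.1 and 1.2]{LNG} says that, if every geodesic from $0$ to $p\in\Sd$ is regular, then near $p$ the function $d_0$ is Lipschitz and $\Sd$ is a Lipschitz graph.
The hypothesis can hold at all points only if $s\le2$.
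It already fails in the product of the Heisenberg group with a line, where the $\ell^1$ norm gives a sphere with cusps \cite{BL}.
Without the hypothesis, \cite{LNG} gives the bound $\dim_H\Sd\le n-\frac1s$.

In connection with the growth of nilpotent groups, Breuillard and Le Donne conjectured that the spheres of their asymptotic cones are rectifiable \cite[Conjecture 9.1]{BL}.
Le Donne and Nalon stated the problem for all norms \cite[Conjecture 1.4]{LNa}: is $\Sd$ countably $(n-1)$-rectifiable, with $\Haus^{n-1}(\Sd)<\infty$?
They proved this for the free groups of step two.
Here we treat arbitrary groups of low step, with arbitrary norms.

\medskip

We begin with a criterion that is valid in every step.
A geodesic with control $u$ is singular when some nonzero $\lambda\in\g^*$, called a \emph{singular covector}, annihilates the first variation of the end-point map at $u$.
Let $Q_u$ be the second variation.
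Since the norm need not be smooth, we test $Q_u$ only on the space $\Var_u$ of variations $\theta u$, where $\theta$ is a bounded scalar function.
Along these variations the length is affine.
If the norm is $C^{1,1}$ (away from the origin), we let $\Var_u$ be the space of all variations.
See Section~\ref{subs:controls} for the definitions.

\begin{Teo}\label{teo:crit}
Let $G$ be a stratified group with a sub-Finsler metric $d$ and let $p\in\Sd$.
Consider the quadratic forms $\lambda Q_u|_{\Var_u}$, where $u$ is a geodesic from $0$ to $p$ and $\lambda$ is a singular covector of $u$.
\begin{enumerate}[label=(\roman*)]
\item If each of these forms is positive definite on some subspace of dimension $n+1$, then near $p$ the function $d_0$ is Lipschitz and $\Sd$ is a Lipschitz graph.
\item If each of these forms has rank at least $3n+2$, then every point of $\Sd$ near $p$ is the vertex of an open cone, of fixed height and aperture, contained in $B_d$.
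In particular, near $p$ the sphere is contained in finitely many Lipschitz graphs.
\end{enumerate}
\end{Teo}

If all geodesics to $p$ are regular, there is no form to consider and (i) is the theorem of \cite{LNG}.
For sub-Riemannian metrics, criteria like (i) are known.
They rest on the index theory of Agrachev and Sarychev \cite{AS}; see Agrachev and Lee \cite{AL}, Rifford \cite{Ri}, and Rizzi and Rovelli \cite{RR}.
Our proof of (i) follows the same scheme.
Part (ii) has no sign condition, and in low step its hypothesis holds automatically outside an algebraic set.
This gives the first main result.

\begin{Teo}\label{teo:three}
Let $G$ be a stratified group with a sub-Finsler metric $d$.
Assume either that $s\le3$, or that $s=4$ and the norm is $C^{1,1}$.
Then there is a proper algebraic subset $\Sigma\subset G$, depending only on $G$, such that $\Haus^{n-1}(\Sd\cap\Sigma)=0$ and the conclusion of Theorem~\ref{teo:crit}(ii) holds at every $p\in\Sd\setminus\Sigma$.
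Consequently:
\begin{enumerate}[label=(\roman*)]
\item $\Sd$ is countably $(n-1)$-rectifiable and $\dim_H\Sd=n-1$;
\item $\Sd$ is a Lipschitz graph near each point of an open dense subset of $\Sd$.
\end{enumerate}
\end{Teo}

Statements (i) and (ii) follow from \cite{LNG} when the end-points of singular geodesics are known to lie in a thin set.
This is the case in step two, and for sub-Riemannian metrics in step three, by the Sard theorems of \cite{LMOPV}.
Our proof does not use the Sard property, which fails for general distributions \cite{LRT}.
We prove instead a Sard theorem for those singular curves whose second variation has small rank, see Proposition~\ref{prop:sard}.

\medskip

In step two the difficulty is to control the distance near the \emph{abnormal set} $\Abn$, that is, the set of end-points of singular curves from $0$.
The second main result does this.

\begin{Teo}\label{teo:two}
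Let $G$ be a stratified group of step two with any sub-Finsler metric $d$.
Then $d_0\in W^{1,3}_{\rm loc}(G)$ and $\Haus^{n-1}(\Sd)<\infty$.
\end{Teo}

Thus \cite[Conjecture 1.4]{LNa} holds in step two.
Apart from the cases covered by \cite{LNG} and \cite{LNa}, finiteness of the area was known for sub-Riemannian metrics \cite{AL}.
For polyhedral norms it follows from Stoll's description of geodesics \cite{St}.

Le Donne and Nalon proposed a route to all groups of step two.
The set $\Abn$ has codimension at least three \cite{BNV}, and they conjectured that the Lipschitz constant of $d_0$ is $O(h^{-1})$ at distance $h$ from it \cite[Conjecture 1.3]{LNa}.
Our last result disproves that conjecture.
It also shows that no exponent larger than $3$ works in Theorem~\ref{teo:two} for all groups.

\begin{Teo}\label{teo:sharp}
For each integer $k\ge2$ there are a stratified group $G$ of step two, a sub-Finsler metric $d$, a compact set $K\subset G\setminus\{0\}$ and $c>0$ such that:
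\begin{enumerate}[label=(\roman*)]
\item $d_0\notin W^{1,3+\epsilon}_{\rm loc}(G\setminus\{0\})$ for every $\epsilon>1/k$;
\item for all small $h>0$, the Lipschitz constant of $d_0$ on $\{q\in K:\dist(q,\Abn)\ge h\}$ is at least $c\,h^{-k}$.
\end{enumerate}
\end{Teo}

In steps three and four, Theorem~\ref{teo:three} gives finite area only on compact subsets of $\Sd\setminus\Sigma$.
We do not decide whether the total area is finite there.

\medskip

Section~\ref{sec:prel} fixes the notation and the tools.
Theorems~\ref{teo:crit}, \ref{teo:three} and~\ref{teo:two} are proved in Sections~\ref{sec:crit}, \ref{sec:three} and~\ref{sec:two}.
Section~\ref{sec:ex} contains the examples.

\section{Preliminaries}\label{sec:prel}

The norm on $V_1$ is $\|\cdot\|$, while $|\cdot|$ denotes auxiliary Euclidean norms.
Positive constants $c,C$ may change from line to line.

\subsection{Controls and variations}\label{subs:controls}
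A \emph{control} is an element $u\in L^\infty([0,1];V_1)$.
Its curve $\gamma_u$ solves $\gamma_u'=\dd L_{\gamma_u}u$ with $\gamma_u(0)=0$.
We set $\End(u):=\gamma_u(1)$ and $\ell(u):=\int_0^1\|u\|$.
We call $u$ a \emph{geodesic} to $q=\End(u)$ if $\|u(t)\|=d_0(q)$ for a.e.\ $t$.
Every point is reached by a geodesic.
Define
\begin{align*}
\Lambda_uv&:=\int_0^1\Ad_{\gamma_u(t)}v(t)\dd t,\\
Q_u(v)&:=\frac12\iint_{t<t'}[\Ad_{\gamma_u(t)}v(t),\Ad_{\gamma_u(t')}v(t')]\dd t\dd t'.
\end{align*}
The curve $\eta=\gamma_{u+v}\gamma_u^{-1}$ solves $\eta'=\dd L_\eta(\Ad_{\gamma_u}v)$.
Hence
\begin{equation}\label{eq:taylor}
\End(u+v)=\exp\big(\Lambda_uv+Q_u(v)+O(\|v\|_\infty^3)\big)\,\End(u),
\end{equation}
uniformly for bounded $u$ and $v$.
A \emph{singular covector} of $u$ is a nonzero $\lambda\in\g^*$ with $\lambda\Lambda_u=0$, that is, with $\lambda(\Ad_{\gamma_u(t)}V_1)=0$ for all $t$.
The control is \emph{regular} if it has none.

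We write $\Var_u=\{\theta\star u\}$, with the following convention.
For a general norm, $\theta\in L^\infty([0,1];\R)$ and $\theta\star u:=\theta u$.
For a $C^{1,1}$ norm, $\theta\in L^\infty([0,1];V_1)$ and $\theta\star u:=\theta$.
In both cases, for geodesics with $\frac12\le\ell(u)\le2$ and for $\|\theta\|_\infty\le c$,
\begin{equation}\label{eq:length}
\ell(u+\theta\star u)\le\ell(u)+\ell_u'(\theta)+C\|\theta\|_\infty^2,
\end{equation}
where $\ell'_u$ is linear and $c,C$ do not depend on $u$.

\begin{Rem}\label{rem:compact}
Let $u_k$ be geodesics to $q_k$, with $q_k\to p$.
A subsequence converges weakly* to some $u$, and then $\gamma_{u_k}\to\gamma_u$ uniformly \cite[Section 3.2]{LNG}.
By lower semicontinuity of the $L^\infty$ norm, $u$ is a geodesic to $p$.
For fixed $\theta$, the functions $\Ad_{\gamma_{u_k}}(\theta\star u_k)$ converge weakly* and their primitives converge uniformly.
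Therefore $Q_{u_k}(\theta\star u_k)\to Q_u(\theta\star u)$.
Also $\Lambda_{u_k}v\to\Lambda_uv$ for fixed $v$.
Both limits are uniform on bounded subsets of finite-dimensional spaces.
\end{Rem}

\subsection{Subgradients}
A covector $\lambda\in\g^*$ is a \emph{subgradient} of $d_0$ at $q$ if
\[
d_0(\exp(X)q)\ge d_0(q)+\lambda(X)-o(|X|)\qquad\text{as }X\to0.
\]
If the subgradients at the points of an open set are locally bounded, then $d_0$ is locally Lipschitz there \cite[Chapter 1, Theorem 7.3]{CLSW}.

\begin{Lem}\label{lem:opt}
Let $\lambda$ be a subgradient at $q\ne0$, let $u$ be a geodesic to $q$, and set $\lambda_t:=\lambda\circ\Ad_{\gamma_u(t)}|_{V_1}$.
\begin{enumerate}[label=(\alph*)]
\item $\lambda_t(X)\le\|X\|$ for all $t$ and all $X\in V_1$, and $\lambda_t(u(t))=\|u(t)\|$ for a.e.\ $t$.
\item If $\theta$ is scalar and $\Lambda_u(\theta u)=0$, then $\lambda Q_u(\theta u)\le0$.
\item If $\frac12\le d_0(q)\le2$ and $\Lambda_u(\theta\star u)=0$, then $\lambda Q_u(\theta\star u)\le C\|\theta\|_\infty^2$.
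\end{enumerate}
\end{Lem}
\begin{proof}
By \eqref{eq:taylor}, $\ell(u+\epsilon v)\ge\ell(u)+\epsilon\int\lambda_t(v(t))\dd t-o(\epsilon)$.
Moreover $\ell(u+\epsilon v)\le\ell(u)+|\epsilon|\ell(v)$, and $\ell(u+\epsilon\theta u)=\ell(u)+\epsilon\int\theta\|u\|$ for small $\epsilon$ of either sign.
This gives (a).
If $\Lambda_uv=0$, then \eqref{eq:taylor} gives $\ell(u\pm\epsilon v)\ge\ell(u)+\epsilon^2\lambda Q_u(v)-o(\epsilon^2)$.
Adding these two inequalities we get (b) and, by \eqref{eq:length}, also (c).
\end{proof}

\subsection{Semialgebraic sets}\label{subs:sa}
We use the following standard facts, see \cite{BCR,YC}.
A semialgebraic set is a finite union of smooth semialgebraic manifolds.
It has the same dimension as its Zariski closure, and if it is bounded it has finite Hausdorff measure in that dimension.
A semialgebraic family of nonempty sets has a semialgebraic selection.
A semialgebraic map on a subset of $\R^n$ is smooth outside a closed semialgebraic set of dimension less than $n$.
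The critical values of a smooth semialgebraic map from a manifold to $\R^n$ form a semialgebraic set of dimension less than $n$.

Finally, if $\Omega\subset\R^N$ is open and $F:\Omega\to\R^N$ is bounded, smooth and semialgebraic, then
\begin{equation}\label{eq:jac}
\int_\Omega|\det\dd F|<\infty.
\end{equation}
This follows from the area formula, because the number of isolated points of the fibers of $F$ is bounded.

We also use Carath\'eodory's theorem in the following form.
The mean of an integrable $\R^N$-valued function on a probability space is a convex combination of $N+1$ of its values, which can be taken at points outside any given null set.

\subsection{Spheres and dilations}\label{subs:graph}
Let $\delta_t$ be the dilations and let $S$ be a Euclidean sphere transversal to them.
The map $\phi(p,t):=\delta_{1/t}p$ is a diffeomorphism $S\times(0,\infty)\to G\setminus\{0\}$ that sends the graph of $d_0|_S$ onto $\Sd$, see \cite[Section 4.1]{LNG}.
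So $\Sd$ is a topological $(n-1)$-manifold, $\dim_H\Sd\ge n-1$, and $\Sd$ is a Lipschitz graph wherever $d_0$ is locally Lipschitz.

\begin{Lem}\label{lem:null}
Let $\Sigma\subset G$ be closed and invariant under dilations.
If $\Sigma\cap B_d$ lies in a semialgebraic set of dimension less than $n$, then $\Haus^{n-1}(\Sd\cap\Sigma)=0$.
\end{Lem}
\begin{proof}
The compact sets $\delta_t(\Sd\cap\Sigma)$, $\frac12\le t<1$, are disjoint and lie in a set of finite measure.
Each of them has measure at least $c\,\Haus^{n-1}(\Sd\cap\Sigma)$.
\end{proof}

\section{Second-order criteria}\label{sec:crit}

\begin{proof}[Proof of Theorem~\ref{teo:crit}(i)]
Suppose that $d_0$ is not Lipschitz near $p$.
Then there are subgradients $\lambda_k$ at points $q_k\to p$ with $|\lambda_k|\to\infty$.
Take geodesics $u_k$ and $u$ as in Remark~\ref{rem:compact}.
We may assume $\lambda_k/|\lambda_k|\to\lambda$, and $\lambda$ is a singular covector of $u$ by Lemma~\ref{lem:opt}(a).

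Let $\Theta$ be a space of dimension $n+1$ on which $\theta\mapsto\lambda Q_u(\theta\star u)$ is positive definite.
Choose unit vectors $\theta_k\in\Theta$ with $\Lambda_{u_k}(\theta_k\star u_k)=0$.
By Lemma~\ref{lem:opt}(c), $\lambda_kQ_{u_k}(\theta_k\star u_k)\le C$.
Dividing by $|\lambda_k|$, we see that a limit point $\theta$ of $(\theta_k)$ satisfies $\lambda Q_u(\theta\star u)\le0$.
This is a contradiction.
The statement on $\Sd$ follows from Section~\ref{subs:graph}.
\end{proof}

\begin{Rem}
In step two with a $C^{1,1}$ norm, (i) applies at every point of $\Sd$.
Indeed, a singular covector has $\lambda[a,b]>0$ for some $a,b\in V_1$.
Then $\lambda Q_u$ is positive definite on the span of the controls $a\cos2\pi mt+b\sin2\pi mt$, $m\ge1$.
\end{Rem}

\begin{Lem}\label{lem:quad}
Let $Q:\Theta\to F$ be a quadratic map between finite-dimensional spaces, with $\dim F\le n$.
If $\lambda Q$ has rank at least $n$ for each nonzero $\lambda\in F^*$, then $Q$ is a submersion at some point.
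\end{Lem}
\begin{proof}
Let $b$ be the symmetric bilinear map of $Q$.
Choose $\theta_0$ so that $b(\theta_0,\cdot)$ has maximal rank, and let $N$ and $I$ be its kernel and its image.
For $\theta\in\Theta$ and $\theta'\in N$ we have $b(\theta,\theta')\in I$, since otherwise $b(\theta_0+\epsilon\theta,\cdot)$ would have larger rank for small $\epsilon\neq0$.
If $I\ne F$, take $\lambda\ne0$ vanishing on $I$.
Then $N$ lies in the kernel of $\lambda Q$ and has codimension less than $n$, against the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:crit}(ii)]
Suppose that there are $q_k\in\Sd$, with $q_k\to p$, such that $B_d$ contains no cone with vertex $q_k$ and with height and aperture $1/k$.
Take $u_k$ and $u$ as in Remark~\ref{rem:compact}.
The unit singular covectors of $u$ form a compact set, and the rank is lower semicontinuous.
So there is one finite-dimensional space $\Theta$ on which all the forms $\theta\mapsto\lambda Q_u(\theta\star u)$ have rank at least $3n+2$.

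Fix a scalar product on $\Theta$ and let $P_k$ be the orthogonal projection onto
\[
\{\theta\in\Theta:\ \Lambda_{u_k}(\theta\star u_k)=0,\ \ell'_{u_k}(\theta)=0\}.
\]
Along a subsequence, $P_k$ converges to the projection onto a subspace $\Theta_\infty$ of codimension at most $n+1$.
On $\Theta_\infty$ the forms have rank at least $3n+2-2(n+1)=n$.
Let $W$ be a finite-dimensional space of controls with $\Lambda_uW=\operatorname{Im}\Lambda_u$.
By Lemma~\ref{lem:quad} with $F=\g/\operatorname{Im}\Lambda_u$, the map
\[
\Phi:\Theta_\infty\times W\to\g,\qquad\Phi(\theta,w):=Q_u(\theta\star u)+\Lambda_uw,
\]
is a submersion at some point $(\theta_0,0)$.

For $(\theta,w)$ in a closed ball around this point and for small $t>0$, put
\[
u_{k,t}:=u_k+\sqrt t\,(P_k\theta)\star u_k+tw.
\]
By \eqref{eq:length}, $\ell(u_{k,t})<1+C_1t$ with a uniform constant $C_1$.
Define $\Psi_{k,t}$ by
\[
q_k+t\,\Psi_{k,t}(\theta,w)=\delta_{1/(1+C_1t)}\End(u_{k,t})\in B_d.
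\]
By \eqref{eq:taylor} and Remark~\ref{rem:compact}, as $k\to\infty$ and $t\to0$ the continuous maps $\Psi_{k,t}$ converge uniformly to $\dd R_p\circ\Phi-C_1\frac{\dd}{\dd t}|_{t=1}\delta_tp$.
This limit is a submersion at $(\theta_0,0)$.
By Brouwer's theorem, there are an open ball $O\subset\R^n$ and $t_0>0$ such that the image of $\Psi_{k,t}$ contains $O$ for all large $k$ and all $t<t_0$.
Thus $q_k+\bigcup_{0<t<t_0}tO\subset B_d$.
This set contains a cone of fixed size with vertex $q_k$, a contradiction.

It follows that there are finitely many open cones $\mathcal C_i$ with vertex $0$ and an open neighborhood $U$ of $p$ such that the sets
\begin{equation}\label{eq:Fi}
F_i:=\{q\in\Sd\cap U:\ (q+\mathcal C_i)\cap\Sd=\emptyset\}
\end{equation}
cover $\Sd\cap U$.
Take the diameter of $U$ smaller than the heights of the cones.
Then $F_i$ lies in a Lipschitz graph in the direction of the axis of $\mathcal C_i$.
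\end{proof}

\section{Regularity of spheres in steps three and four}\label{sec:three}

We first describe the curves for which the rank condition fails.
Then we show that their end-points lie in an algebraic set.
Throughout the section,
\[
m:=\max\{2,s-1\},\qquad N:=8n+3,\qquad Y(t):=\Ad_{\gamma_u(t)}u(t).
\]

\subsection{Degenerate curves}
\begin{Def}\label{def:deg}
A control $u$ is \emph{degenerate} if there are $\lambda\in\g^*\setminus\{0\}$ and $0=t_0\le\dots\le t_N=1$ such that
\begin{enumerate}
\item $\lambda(\Ad_{\gamma_u(t)}V_j)=0$ for all $t$ and all $j<m$;
\item $\lambda[Y(t),Y(t')]=0$ for a.e.\ $(t,t')\in[t_{i-1},t_i]^2$, for each $i$.
\end{enumerate}
\end{Def}

\begin{Lem}\label{lem:rank}
Assume that $s\le3$, or that $s=4$ and the norm is $C^{1,1}$.
If $u$ has a singular covector $\lambda$ such that $\lambda Q_u|_{\Var_u}$ has rank at most $3n+1$, then $u$ is degenerate.
\end{Lem}
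\begin{proof}
For $v,v'\in\Var_u$ set
\[
k_{v,v'}(t,t'):=\lambda[\Ad_{\gamma_u(t)}v(t),\Ad_{\gamma_u(t')}v'(t')],\qquad U(v,v'):=\iint_{t<t'}k_{v,v'}.
\]
We have $U(v,v)=2\lambda Q_u(v)$ and $U(v,v')-U(v',v)=\lambda[\Lambda_uv,\Lambda_uv']$.
So the bilinear form $U$ has rank at most $4n+1$.

Call an interval $I$ \emph{isotropic} if every $k_{v,v'}$ vanishes a.e.\ on $I^2$.
The space $\Var_u$ is stable under multiplication by bounded functions.
So, if $I$ is not isotropic, there are $v,v'$ supported in $I$ with $U(v,v')\ne0$.
For non-overlapping such intervals, listed in increasing order, the matrix $(U(v_i,v_j'))$ is triangular and invertible.
Hence there are at most $4n+1$ non-overlapping intervals that are not isotropic.

Set $t_0=0$, and let $t_{i+1}$ be the largest $t\le1$ such that $[t_i,t]$ is isotropic.
If $t_{i+1}=t_i<1$, then each $[t_i,t]$ with $t>t_i$ contains a non-isotropic $[t',t]$ with $t'>t_i$.
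This gives infinitely many non-overlapping ones, which is impossible.
So the $t_i$ increase strictly until they reach $1$, and $[t_i,t_{i+2}]$ is not isotropic as long as $t_{i+1}<1$.
Therefore $t_N=1$.

Condition (2) is the case $v=v'=u$.
Condition (1) for $j=1$ holds because $\lambda$ is singular.
If the norm is $C^{1,1}$, we may take $v,v'$ constant, and then $t=t'$ by continuity.
This gives (1) for $j=2$.
\end{proof}

\subsection{A Sard theorem for degenerate curves}
\begin{Prop}\label{prop:sard}
The end-points of degenerate controls lie in a proper algebraic subset $\Sigma\subset G$ that is invariant under dilations.
\end{Prop}

The proof replaces each piece of a degenerate curve by finitely many of its points and velocities.
Let $D$ be the derivation of $\g$ that equals $j$ on $V_j$, and put $D_g:=\Ad_gD\,\Ad_g^{-1}$.
Consider the polynomial map
\[
y:G\to\g,\qquad y(g):=\tfrac{\dd}{\dd t}\big|_{t=1}\delta_t(g)g^{-1}.
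\]
It satisfies $y(gg')=y(g)+\Ad_gy(g')$, and its differential at $0$ is $D$.
Let $g$ move with velocity $\dd R_g\kappa$, where $\kappa\in\g$.
Computing $y$ on $\exp(\epsilon\kappa)g=g\exp(\epsilon\Ad_g^{-1}\kappa)$ in the two ways, we get
\begin{equation}\label{eq:dy}
\dot y=D\kappa+[\kappa,y(g)]=D_g\kappa.
\end{equation}
In particular $\frac{\dd}{\dd t}y(\gamma_u(t))=Y(t)$.

Let $K:=n^2+n+1$.
For $g,g_1,\dots,g_K\in G$ and $u_1,\dots,u_K\in V_1$, write $y=y(g)$, $y_k=y(g_k)$ and $Y_k=\Ad_{g_k}u_k$.
Let $\mathscr Z$ be the algebraic set of all such tuples that satisfy
\begin{equation}\label{eq:Z}
\sum_kY_k=y,\qquad\sum_k(y_k\otimes Y_k+Y_k\otimes y_k)=y\otimes y.
\end{equation}
Since $D_{g_k}Y_k=Y_k$, formula \eqref{eq:dy} gives $[y_k,Y_k]=(D-1)Y_k$.
So on $\mathscr Z$ we also have
\begin{equation}\label{eq:Z2}
\sum_k[y_k,Y_k]=(D-1)y.
\end{equation}

\begin{Lem}\label{lem:critical}
Fix a point of $\mathscr Z$ and $\lambda\in\g^*$, and set $B:=\lambda[\cdot,\cdot]$.
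Assume that
\begin{enumerate}[label=(\alph*)]
\item $\lambda$ vanishes on $\Ad_gV_j$, on $\Ad_{g_k}V_j$ and on $\Ad_{g_k}[u_k,V_j]$, for all $k$ and all $j<m$;
\item $B$ vanishes on $\p\times\p$, where $\p$ is the span of all the $y_k$ and $Y_k$.
\end{enumerate}
Then, for every $C^1$ curve in $\mathscr Z$ through this point, the velocity $\dot g=\dd R_g\kappa$ at the point satisfies $\lambda(\kappa)=0$.
\end{Lem}
\begin{proof}
Write $\dot g_k=\dd R_{g_k}\kappa_k$ and put $I:=\sum_kB(\dot y_k,Y_k)$.
From $\dot Y_k=[\kappa_k,Y_k]+\Ad_{g_k}\dot u_k$ and (a) we get $\lambda(\dot Y_k)=B(\kappa_k,Y_k)$.
Next, $B(\Ad_{g_k}V_j,Y_k)=0$ for every $j\ne m$.
This is (a) for $j<m$, and it holds for $j>m$ because $s\le m+1$.
Since $\dot y_k=D_{g_k}\kappa_k$, it follows that $B(\dot y_k,Y_k)=mB(\kappa_k,Y_k)$.
By the first equation in \eqref{eq:Z},
\begin{equation}\label{eq:I}
I=m\lambda(\dot y).
\end{equation}

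Let $\pi$ be a projection of $\g$ onto $\p$ and set $\sigma(a,b):=B(\pi a,b)+B(\pi b,a)$.
The form $\sigma$ is symmetric.
By (b), $\sigma(a,\cdot)=B(a,\cdot)$ for $a\in\p$.
Differentiate the second equation in \eqref{eq:Z} and apply $\sigma$.
Since $y,y_k,Y_k\in\p$, we obtain
\[
\sum_kB(y_k,\dot Y_k)-I=B(y,\dot y).
\]
Differentiating \eqref{eq:Z2} and applying $\lambda$ now gives
\[
\lambda((D-1)\dot y)=I+\sum_kB(y_k,\dot Y_k)=2I+B(y,\dot y).
\]
By \eqref{eq:dy} and \eqref{eq:I}, this reads $\lambda\big((D_g-2m-1)D_g\kappa\big)=0$.
On the other hand,
\[
(D_g-2m-1)D_g+m(m+1)=(D_g-m)(D_g-m-1),
\]
and the right-hand side takes values in $\bigoplus_{j<m}\Ad_gV_j\subset\ker\lambda$.
Hence $m(m+1)\lambda(\kappa)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sard}]
Let $u$ be degenerate and $\gamma=\gamma_u$.
Consider first the piece $[0,t_1]$, and write $y(t)=y(\gamma(t))$.
Since $y'=Y$ and $y(0)=0$,
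\[
\int_0^{t_1}Y=y(t_1),\qquad\int_0^{t_1}(y\otimes Y+Y\otimes y)=y(t_1)\otimes y(t_1).
\]
By Definition~\ref{def:deg}(2), $B$ vanishes on the span of $y([0,t_1])$.
For a.e.\ $t\le t_1$ this span contains $Y(t)$.
Differentiating (1), we also have $\lambda(\Ad_{\gamma(t)}[u(t),V_j])=0$ for a.e.\ $t$ and $j<m$.
By Carath\'eodory's theorem there are times $\tau_k$ with these two properties and weights $c_k\ge0$ such that
\[
g=\gamma(t_1),\qquad g_k=\gamma(\tau_k),\qquad u_k=c_ku(\tau_k)
\]
is a point of $\mathscr Z$.
(If $t_1=0$, take the zero tuple.)
This point and $\lambda$ satisfy the hypotheses of Lemma~\ref{lem:critical}.

The same applies to the $i$-th piece after a left translation, with end-point $g^i:=\gamma(t_{i-1})^{-1}\gamma(t_i)$ and covector $\lambda\circ\Ad_{\gamma(t_{i-1})}$.
We obtain a point of $\mathscr Z^N$ that the polynomial map $\Pi:=g^1\cdots g^N$ sends to $\End(u)$.
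Along a curve in $\mathscr Z^N$ through this point, the velocity of $\Pi$ is the right translate of $\sum_i\Ad_{\gamma(t_{i-1})}\kappa^i$.
By Lemma~\ref{lem:critical}, this sum lies in $\ker\lambda$.

Fix a finite partition of $\mathscr Z^N$ into smooth semialgebraic manifolds.
We have shown that $\End(u)$ is a critical value of $\Pi$ on one of them.
So the end-points of degenerate controls lie in a semialgebraic set of dimension less than $n$, and their Zariski closure $\Sigma$ is proper.
It is invariant under dilations because positive multiples of degenerate controls are degenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:three}]
Let $\Sigma$ be as in Proposition~\ref{prop:sard}.
By Lemma~\ref{lem:rank}, Theorem~\ref{teo:crit}(ii) applies at each $p\in\Sd\setminus\Sigma$.
By Lemma~\ref{lem:null}, $\Sd\cap\Sigma$ is negligible.
This proves the first assertion and (i).

The set $\Sd\setminus\Sigma$ is dense in $\Sd$, because $\Sigma$ is nowhere dense and invariant under dilations.
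Near one of its points, $\Sd$ is covered by the finitely many relatively closed sets $F_i$ of \eqref{eq:Fi}.
So the union of their interiors in $\Sd$ is dense there.
Each interior is a topological $(n-1)$-manifold contained in a Lipschitz graph.
By invariance of domain it is open in that graph, which proves (ii).
\end{proof}

\section{Sobolev regularity in step two}\label{sec:two}

Let $s=2$.
We write points as $(x,z)\in V_1\times V_2$, with
\[
(x,z)(x',z')=(x+x',z+z'+\tfrac12[x,x']).
\]
For $\xi\in V_2^*$ and $a\in V_1$ we set $J_\xi a:=\xi[a,\cdot]\in V_1^*$.
Put $r:=\dim V_1$ and $\sigma:=1/(r+1)$.
We shall bound the subgradients of $d_0$ by a semialgebraic function, although $d_0$ itself need not be semialgebraic.

\subsection{A semialgebraic constraint on subgradients}
\begin{Def}\label{def:block}
A \emph{$\xi$-block of size $R$} is a vector $w=\rho\sum_{k=1}^n[a_k,b_k]$, where $0<\rho\le1$, $a_k,b_k\in V_1$, and
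\[
\sum_k\big(|a_k|^2+|b_k|^2+\rho^2|J_\xi a_k|^2+\rho^2|J_\xi b_k|^2\big)\le R,\qquad|\xi(w)|\le R\rho^{\sigma/2}.
\]
\end{Def}

By Carath\'eodory's theorem, allowing countably many terms in the sum gives the same notion.
If $w$ is a block of size $R$ and $t\ge0$, then $tw$ is a block of size $tR$.

\begin{Prop}\label{prop:blocks}
There is $R>0$ with the following property.
If $\lambda$ is a subgradient at $q=(x,z)\in B_d\setminus\{0\}$ and $\xi=\lambda|_{V_2}$, then $|J_\xi x|\le R$ and $z$ is a sum of $n$ $\xi$-blocks of size $R$.
\end{Prop}
\begin{proof}
Constants depend only on the group and the norm.
Write $J=J_\xi$.
Let $u$ be a geodesic to $q$, extended periodically to $\R$, and let $x(t):=\int_0^tu$.
We have $\lambda_t=\lambda_0+Jx(t)$ on $[0,1]$.
So Lemma~\ref{lem:opt}(a) gives $|Jx(t)|\le C$ on $[0,1]$, hence on $[0,2]$.
For $I=[a,a+\tau]$ put
\[
v_I:=\int_Iu,\qquad A_I:=\frac12\int_I[x(t)-x(a),u(t)]\dd t.
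\]
If $I\subset[0,2]$, then $|\xi(A_I)|\le C\tau$.
If $I\subset[0,1]$, then $\xi(A_I)=\frac12\int_I(\lambda_t-\lambda_a)(u(t))\dd t\ge0$, again by Lemma~\ref{lem:opt}(a).

\emph{Step 1: short arcs enclose little area.}
Let $I_1<I_2<\dots$ be non-overlapping subintervals of $[0,1]$ of length $\tau$.
We claim that
\begin{equation}\label{eq:decay}
\sum_i\xi(A_{I_i})\le C\tau^\sigma.
\end{equation}
The vectors $v_{I_i}/\tau$ lie in a fixed ball.
Divide it into at most $C\tau^{-r\sigma}$ cells of diameter $\tau^\sigma$.
If $i$ and $j$ belong to the same cell, then
\[
|\xi[v_{I_i},v_{I_j}]|=|(Jv_{I_i})(v_{I_j}-v_{I_i})|\le C_1\tau^{1+\sigma}.
\]
For $\theta=\sum_i\theta_i\mathbf 1_{I_i}$ we have
\[
\lambda Q_u(\theta u)=\sum_i\theta_i^2\,\xi(A_{I_i})+\frac12\sum_{i<j}\theta_i\theta_j\,\xi[v_{I_i},v_{I_j}].
\]
Suppose that one cell contains $n+1$ indices with $\xi(A_{I_i})>nC_1\tau^{1+\sigma}$.
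Then this form is positive definite on a space of dimension $n+1$, which contradicts Lemma~\ref{lem:opt}(b).
So at most $C\tau^{-r\sigma}$ terms of \eqref{eq:decay} exceed $nC_1\tau^{1+\sigma}$.
They contribute at most $C\tau^{1-r\sigma}=C\tau^\sigma$.
The others contribute at most $nC_1\tau^\sigma$, and \eqref{eq:decay} follows.

\emph{Step 2: Fourier expansion.}
Write
\[
u=x(1)+\sum_{m\ge1}(a_m\cos\omega_mt+b_m\sin\omega_mt),\qquad\omega_m=2\pi m,
\]
and put $e_m:=|a_m|^2+|b_m|^2+\omega_m^{-2}(|Ja_m|^2+|Jb_m|^2)$.
Since $u$ and $J(x(t)-tx(1))$ are bounded, Parseval's identity gives $\sum e_m\le C$.
From $\int_0^1[u(t),u(t+t')]\dd t=\sum_m[a_m,b_m]\sin\omega_mt'$ we obtain
\[
Z(\tau):=\frac1\tau\int_0^1A_{[a,a+\tau]}\dd a=\sum_m\frac{[a_m,b_m]}{2\omega_m}\Big(1-\frac{\sin\omega_m\tau}{\omega_m\tau}\Big).
\]

We have $|\xi Z(\tau)|\le C\tau^\sigma$ for all $\tau>0$.
For $\tau\le1$, this follows by averaging \eqref{eq:decay} over the translates of a grid of mesh $\tau$; the intervals with $a>1-\tau$ add only $O(\tau)$.
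For $\tau>1$, it follows because $\tau(Z(\tau)-Z(1))$ has period $1$.
Therefore the function
\[
\widetilde Z(\rho):=\int_0^\infty Z(\rho\tau)\,\tau e^{-\tau}\dd\tau=\sum_m\frac{[a_m,b_m]}{2\omega_m}\Big(1-\frac1{1+\rho^2\omega_m^2}\Big)
\]
satisfies $|\xi\widetilde Z(\rho)|\le C\rho^\sigma$.
It tends to $0$ as $\rho\to0$.

\emph{Step 3: decomposition into blocks.}
Since $\gamma_u(a+1)=q\,\gamma_u(a)$, we have $A_{[a,a+1]}=z-[x(a),x(1)]$.
So, with $\bar x:=\int_0^1x(t)\dd t$,
\[
z_*:=z-\widetilde Z(1)=[\bar x,x(1)]+\sum_m\frac{[a_m,b_m]}{2\omega_m(1+\omega_m^2)}.
\]
This is a block with $\rho=1$ and of size $R_*\le C$.
For $j\ge0$ and $\rho=2^{-j}$ we have
\[
z_j:=\widetilde Z(\rho)-\widetilde Z(\rho/2)=\rho\sum_m\psi(\rho\omega_m)[a_m,b_m],\quad\psi(t):=\frac{3t}{2(4+t^2)(1+t^2)}.
\]
So $z_j$ is a block of size
\[
R_j:=\sum_m(1+\rho^2\omega_m^2)\,\psi(\rho\omega_m)\,e_m+C\rho^{\sigma/2}.
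\]
Since $(1+t^2)\psi(t)\le C\min\{t,1/t\}$, we get $R':=R_*+\sum_jR_j\le C$.
Thus $z=z_*+\sum_jz_j$ is a countable convex combination of blocks of size $R'$.
By Carath\'eodory's theorem it is a convex combination of $n$ of them, hence a sum of $n$ blocks of size $R'$.
\end{proof}

\subsection{Integrability}
Fix $R$ as above and an open Euclidean ball $\mathscr B\supset B_d$.
Let $\mathscr A$ be the set of pairs $((x,z),\xi)\in\mathscr B\times V_2^*$ such that $|J_\xi x|\le R$ and $z$ is a sum of $n$ $\xi$-blocks of size $R$.
This set is semialgebraic, since $\sigma$ is rational.

\begin{Prop}\label{prop:L3}
Let $U\subset\mathscr B$ and $\xi:U\to V_2^*$ be semialgebraic, with $(q,\xi(q))\in\mathscr A$ for all $q\in U$.
Then $\int_U|\xi|^3<\infty$.
\end{Prop}
\begin{proof}
Choose the blocks, and their data $\rho,a_k,b_k$, as semialgebraic functions of $q$.
After removing a null set, $U$ is open and all these functions are smooth.
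Call a $1$-form \emph{tame} if it is a finite sum $\sum f_i\dd g_i$, with $f_i,g_i$ bounded, smooth and semialgebraic.
For each block $w$,
\[
\xi(\dd w)=\frac2\sigma\,\frac{\xi(w)}{\rho^{\sigma/2}}\dd(\rho^{\sigma/2})+\sum_k\big((\rho J_\xi a_k)(\dd b_k)-(\rho J_\xi b_k)(\dd a_k)\big).
\]
By Definition~\ref{def:block} this form is tame.
Hence $\xi(\dd z)$ is tame on $U$.

We now use left and right translations together.
Fix $X_1,X_2\in V_1$ and put $Z:=[X_1,X_2]$.
For $a=a_1X_1+a_2X_2$ and $b=b_1X_1+b_2X_2$, set
\[
q=(x,z):=\exp(a)\,p\,\exp(b)\exp(tZ).
\]
Let $\Omega$ be the set of $(p,a_1,a_2,b_1,b_2,t)\in G\times(-1,1)^5$ for which $q\in U$.
It is bounded, open and semialgebraic.
On $\Omega$, modulo the differentials of the coordinates of $p$,
\[
\dd z=Z\vartheta+\tfrac12[x,\dd b-\dd a],
\]
where
\[
\vartheta:=\dd t+\tfrac12(a_1\dd a_2-a_2\dd a_1)-\tfrac12(b_1\dd b_2-b_2\dd b_1).
\]
Since $J_\xi x$ is bounded, $\xi(Z)\vartheta$ agrees with a tame form $\beta$ modulo those differentials.
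Let $\mathrm{vol}_p$ be their wedge product.
Then
\[
\beta\wedge\dd\beta\wedge\dd\beta\wedge\mathrm{vol}_p=\xi(Z)^3\,\vartheta\wedge\dd\vartheta\wedge\dd\vartheta\wedge\mathrm{vol}_p,
\]
and the right-hand side is $\pm2\xi(Z)^3$ times the volume form of $\Omega$.
The left-hand side is a finite sum of bounded functions times Jacobians of bounded semialgebraic maps.
It is absolutely integrable by \eqref{eq:jac}.
Translations preserve the Lebesgue measure of $G$, so Fubini's theorem gives $\int_U|\xi(Z)|^3<\infty$.
Finally, the brackets $Z$ span $V_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:two}]
Define $M(q):=\sup\{|\xi|:(q,\xi)\in\mathscr A\}$ on $\mathscr B$, with $\sup\emptyset=0$.
If $M=\infty$ on a ball with center $q_0$, there is a semialgebraic selection with $|\xi(q)|\ge|q-q_0|^{-n}$, against Proposition~\ref{prop:L3}.
So $M$ is finite and continuous outside a closed semialgebraic set $E\ni0$ of dimension less than $n$.
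A selection with $|\xi|\ge M/2$ on $\{0<M<\infty\}$ shows that $M\in L^3(\mathscr B)$.

By Lemma~\ref{lem:opt}(a) and Proposition~\ref{prop:blocks}, every subgradient at $q\in B_d\setminus E$ has norm at most $C(1+M(q))$.
Hence $d_0$ is locally Lipschitz on $B_d\setminus E$, with $|\nabla d_0|\le C(1+M)$ a.e.
Almost every line in a coordinate direction meets $E$ in a finite set, and $d_0$ is continuous.
So $d_0$ is locally absolutely continuous in $B_d$ along almost every such line, and $d_0\in W^{1,3}(B_d)$.
By homogeneity, $d_0\in W^{1,3}_{\rm loc}(G)$.

Let $\Sigma'$ be the set of points near which $d_0$ is not Lipschitz.
By Lemma~\ref{lem:null}, $\Sd\cap\Sigma'$ is negligible.
The rest of $\Sd$ is the image under $\phi$ of the graph of the locally Lipschitz function $d_0|_{S\setminus\Sigma'}$.
This function has integrable gradient, because $d_0(\phi(p,t))=d_0(p)/t$.
By the area formula, $\Haus^{n-1}(\Sd)<\infty$.
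\end{proof}

\section{Examples}\label{sec:ex}

This section proves Theorem~\ref{teo:sharp}.
Fix $k\ge2$ and let $\A:=\R[X]/(X^k)$.
For $g=\sum_jg_jX^j\in\A$ put $\tp(g):=g_{k-1}$.
Our group contains the Heisenberg group over $\A$, whose horizontal curves satisfy $\dot z=f\dot g$.
The other coordinates and the norm serve to make $d_0$ oscillate as a function of $\tp(z/g)$.
This quantity varies very fast when $g$ is almost not invertible.

\subsection{The group and the norm}
Let $\mathsf C:=\{0\}\cup\{1/\log j:j=3,4,\dots\}$.
Let $E:=\A\times\R^3\times\R$, with its Euclidean norm and the projection $\pi:E\to\A$.

\begin{Lem}\label{lem:Gamma}
There is a compact set $\Gamma$ of unit vectors of $E$ such that
\begin{enumerate}[label=(\alph*)]
\item $\pi(\Gamma)$ contains every $f$ with $|f|\le\frac12$ and $\tp(f)\in\mathsf C$;
\item $\dist(\tp(\pi w),\mathsf C)\le C(1-|w|^2)$ for all $w\in\conv\Gamma$.
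\end{enumerate}
\end{Lem}
\begin{proof}
For a sequence $e=(e_j)_{j\ge1}$ in $\{0,1\}^3$, set
\[
\tau(e):=\sum_j8^{-j}(e_{j,1}+2e_{j,2}+4e_{j,3}),\qquad\chi(e):=\frac14\sum_j8^{-j/2}e_j.
\]
Then $\tau$ is onto $[0,1]$ and $|\chi|\le\frac12$.
Looking at the first index where $e$ and $e'$ differ, and using $\sum_j8^{-j/2}<1$, we get $|\tau(e)-\tau(e')|\le C|\chi(e)-\chi(e')|^2$.
Let $\Gamma$ be the set of unit vectors $(f,\chi(e),t)$ with $\tp(f)=\tau(e)\in\mathsf C$.
Then (a) holds.
Let $w=\sum p_iw_i$ be a convex combination of points of $\Gamma$, and put $\tau_i=\tp(\pi w_i)$.
Then
\[
1-|w|^2=\frac12\sum_{i,j}p_ip_j|w_i-w_j|^2\ge c\sum_{i,j}p_ip_j|\tau_i-\tau_j|\ge c\sum_ip_i|\tau_i-\tp(\pi w)|,
\]
which gives (b).
\end{proof}

Let $V'$ be the space with coordinates
\[
T_0,\dots,T_5\in\R,\qquad v_1,v_2,v_3,y_1,y_2,y_3\in E,\qquad f,g\in\A.
\]
Let $V_1:=V'\times\R^2$, with further coordinates $a,b$.
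Let $V_2:=\A\times\R$, with coordinates $z,\zeta$.
We take for $G$ the group of step two whose horizontal curves are given by
\begin{equation}\label{eq:group}
\dot z=f\dot g,\qquad\dot\zeta=\sum_{i=1}^3\langle v_i,\dot y_i\rangle-30\sum_{i<j}T_j\dot T_i+a\dot b.
\end{equation}
That is, if the right-hand sides define the bilinear map $\mathsf b(x,\dot x)\in V_2$, the product is $(x,w)(x',w')=(x+x',w+w'+\mathsf b(x,x'))$.
These coordinates differ from the exponential ones by a diffeomorphism that fixes the first layer, which does not affect the theorem.

Define six compact convex subsets of $V'$, in which all unlisted coordinates vanish:
\begin{align*}
K_0&:\ T_0=1,\ |y_1|,|y_2|,|y_3|\le3; & K_3&:\ T_3=1,\ |v_3|\le1,\ f=\pi v_3;\\
K_1&:\ T_1=1,\ v_1\in\conv\Gamma,\ f=\pi v_1; & K_4&:\ T_4=1,\ |y_1|,|y_2|,|y_3|\le1;\\
K_2&:\ T_2=1,\ |v_2|\le1,\ g=\pi v_2; & K_5&:\ T_5=1,\ |v_1|,|v_2|,|v_3|\le3.
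\end{align*}
Let $\|\cdot\|'$ be the norm on $V'$ whose unit ball is the convex hull of the sets $\pm K_i$ and of a small Euclidean ball around $0$ on which $|\sum T_i|\le\frac12$.
The norm on $V_1$ is
\[
\|\cdot\|:=\|\cdot\|'+\eta(|a|+|b|),
\]
where $\eta>0$ is a small constant chosen below.

\subsection{The distance on a thin region}
For a horizontal curve from $0$, let $\zeta'$ be the contribution to $\zeta$ of the two sums in \eqref{eq:group}.
Fix $C_0\ge12$ such that $|\zeta'|\le C_0$ whenever the $\|\cdot\|'$-length is at most $13$.
For $0<h\le c_0$, let $\Omega_h\subset G$ be defined by
\begin{gather*}
T_i\in[1,2],\quad|v_i|,|y_i|\le1,\quad a,b\in[\tfrac12,1],\quad\zeta\in[C_0+2,C_0+3],\\
g_0\in[h,2h],\quad g_1\in[c_0,2c_0],\quad|g_j|\le c_0\ (j\ge2),\quad|f/g|\le1,\quad|z/g^2|\le1.
\end{gather*}
Here $c_0\le\frac12$ is so small that $|g|$, $|z/g|$ and $|f-z/g|$ are at most $\frac12$ on $\Omega_h$.
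All the sets $\Omega_h$ lie in one compact set $K\subset G\setminus\{0\}$.
Constants below do not depend on $h$.
The identity $g_0^k/g=\sum_{j<k}g_0^{k-1-j}(g_0-g)^j$ shows that, for small $h$,
\begin{equation}\label{eq:inv}
c\,h^{-k}\le|\tp(1/g)|\le|1/g|\le Ch^{-k}\qquad\text{on }\Omega_h.
\end{equation}
On $\Omega_h$ define $\zeta_*:=T_4(T_1+T_2+T_3)$ and
\[
F:=\sum_iT_i+\eta\big(4\sqrt{\zeta-\zeta_*}-a-b\big),\qquad\tau:=\frac{\tp(z/g)}{T_1}.
\]

\begin{Prop}\label{prop:saw}
For a suitable $\eta>0$ and all small $h$, the following holds on $\Omega_h$:
\[
d_0\le F\ \text{ where }\tau\in\mathsf C,\qquad d_0\ge F+c\min\{h^{2k},\dist(\tau,\mathsf C)\}.
\]
\end{Prop}
\begin{proof}
We use Dido's problem for the $\ell^1$ norm, as in \cite{BL}.
For $a,b\in[0,1]$ and $w\ge1$, the least $\ell^1$-length of a plane curve from $0$ to $(a,b)$ with $\int a\dd b=w$ is $4\sqrt w-a-b$.
Indeed, closing the curve through $(0,b)$ does not change the integral.
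A closed curve of length $P$ has integral at most $P^2/16$, with equality for the square $[0,\sqrt w]\times[b-\sqrt w,b]$.

\emph{Step 1: the upper bound.}
Let $\tau\in\mathsf C$.
Choose $w_1\in\Gamma$ and unit vectors $w_2,w_3\in E$ with
\[
T_1\pi w_1=z/g,\qquad T_2\pi w_2=g,\qquad T_3\pi w_3=f-z/g.
\]
For $i=0,\dots,5$ in this order, move for time $T_i$ with a constant velocity in $K_i$.
In stages $i=1,2,3$ take $\dot v_i=w_i$.
In stage $4$ take $\dot y_i=w_i$ for $i=1,2,3$.
Choose the velocities of stages $0$ and $5$ so as to reach the prescribed $y_i$ and $v_i$.
This curve has length $\sum T_i$, reaches the prescribed $f,g,z$, and has $\zeta'=\zeta_*$.
An optimal curve in $(a,b)$ completes it to a curve of length $F$.

\emph{Step 2: the deficit of a competitor.}
Take $\eta$ so small that $F\le12+\frac12$.
For the lower bound it suffices to consider curves of length at most $13$ from $0$ to a point of $\Omega_h$.
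Let $u'$ be the $V'$-component of the control.
Write $u'=\mu\mathsf k-\mu'\mathsf k'+\mu''\mathsf e$, where $\mathsf k,\mathsf k'\in\conv\bigcup K_i$, the vector $\mathsf e$ is in the small ball, and $\mu,\mu',\mu''\ge0$ have sum $\|u'\|'$.
Then $\|u'\|'-\sum\dot T_i\ge2\mu'+\mu''/2$.
So there is a measurable decomposition
\[
u'=\sum_i\mu_i\mathsf k_i+e,\qquad\mu_i\ge0,\quad\mathsf k_i\in K_i,\quad\int|e|\le C\Delta_0,
\]
where $\Delta_0:=\int\|u'\|'-\sum T_i\ge0$.
Put $m_i:=\int\mu_i=T_i+O(\Delta_0)$.
For $i=1,2,3$, let $w_i(t)$ be the $v_i$-component of $\mathsf k_i(t)$ and let $W_i:=\int\mu_iw_i$.
Define the nonnegative numbers
\[
\Delta_1:=\sum_{i<j}\iint_{t<t'}\mu_j(t)\mu_i(t'),\qquad\Delta_2:=\sum_{i=1}^3(m_i-|W_i|),
\]
and $\Delta:=\Delta_0+\Delta_1+\Delta_2$.

Up to $O(\Delta_0)$, the integral $\iint_{t<t'}\langle\dot v_i(t),\dot y_i(t')\rangle$ comes from the pairs of stages $(i,4)$, $(i,0)$, $(5,0)$ and $(5,4)$.
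The pair $(i,4)$, integrated over the whole square, gives at most $m_4|W_i|$.
Its part over $t>t'$ and the other three pairs are in the wrong order.
Summed over $i$, they contribute at most $27\Delta_1$.
The second sum in \eqref{eq:group} contributes $-30\Delta_1+O(\Delta_0)$.
Hence
\[
\zeta'\le\zeta_*-\Delta_1-\Delta_2+C\Delta_0,
\]
with $C$ independent of $\eta$.
The length of the curve is therefore at least
\[
\sum T_i+\Delta_0+\eta\big(4\sqrt{\zeta-\zeta'}-a-b\big)\ge F+\Delta_0+\eta\big(c\Delta_1+c\Delta_2-C\Delta_0\big).
\]
We fix $\eta$ so small that this is at least $F+c\Delta$.
It remains to prove that $\dist(\tau,\mathsf C)\le C\Delta$ when $\Delta\le h^{2k}$.

\emph{Step 3: a small deficit constrains $z/g$.}
Assume $\Delta\le h^{2k}$, with $h$ so small that $m_i\ge\frac12$.
With $\bar w_i:=W_i/m_i$ we have
\begin{equation}\label{eq:var}
\int\mu_i|w_i-\bar w_i|^2\le m_i(1-|\bar w_i|^2)\le2\Delta.
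\end{equation}
Put $\varphi_1:=\pi W_1$ and $\varphi_3:=\pi W_3$.
The final values satisfy $f=\varphi_1+\varphi_3+O(\Delta)$ and $g=\pi W_2+O(\Delta)$.
Let $\nu(t):=\int_t^1\mu_1+\int_0^t\mu_3$.
Then $\int\nu\mu_2\le\Delta$, and so $\int\nu|\dot g|\le C\Delta$.
We can write
\begin{align}
f(t)-\varphi_1&=-\frac{\varphi_1}{m_1}\int_t^1\mu_1+\frac{\varphi_3}{m_3}\int_0^t\mu_3+r(t),\label{eq:f}\\
\dot g&=\mu_2\frac g{m_2}+\mu_2\,\pi(w_2-\bar w_2)+e',\label{eq:g}
\end{align}
where $\int|e'|\le C\Delta$.
By \eqref{eq:var} and the Cauchy--Schwarz inequality,
\[
|r|\le C\min\{\nu,\sqrt{\nu\Delta}\}+C\Delta.
\]

First, $z-\varphi_1g=\int(f(t)-\varphi_1)\dot g=O(\Delta)$.
Since $z/g^2$ and $f/g$ are bounded, \eqref{eq:inv} and $\Delta\le h^{2k}$ show that $\varphi_1/g$ and $\varphi_3/g$ are bounded.

Now we estimate $g^{-1}\int(f(t)-\varphi_1)\dot g$ term by term.
The first two terms of \eqref{eq:f} contribute $O(\int\nu|\dot g|)=O(\Delta)$.
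The product of $r$ with the first term of \eqref{eq:g} contributes $O(\int|r|\mu_2)=O(\Delta)$.
We have $\int|r|^2\mu_2\le C\Delta^2$ and $\sup|r|\le C\sqrt\Delta$.
So, by \eqref{eq:var}, the products of $r$ with the other two terms contribute $O(h^{-k}\Delta^{3/2})=O(\Delta)$.

Thus $z/g=\varphi_1+O(\Delta)$, and $\tau=\tp(\pi\bar w_1)+O(\Delta)$.
Since $\bar w_1\in\conv\Gamma$, Lemma~\ref{lem:Gamma}(b) and \eqref{eq:var} give $\dist(\tau,\mathsf C)\le C\Delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{teo:sharp}}
Let $h$ be small and put $\tau_h:=1/(3k\log(1/h))$.
Every gap of $\mathsf C$ that meets $(0,\tau_h)$ has length at most $h^{2k}$.
Let $\Omega_h'$ be the set of points of $\Omega_h$ with $|z/g^2|\le\frac12$ and $\tau\in(0,\tau_h)\setminus\mathsf C$.
Multiplication by $g$ has determinant $g_0^k$, and $\tau$ is a linear function of $z/g^2$ with norm between two positive constants.
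Hence
\[
|\Omega_h'|\ge c\,h\cdot h^k\cdot h^{2k}\,\tau_h.
\]

Through each point of $\Omega_h'$ take the segment, parallel to the axis of the constant coefficient $z_0$ of $z$, on which $\tau$ runs over the corresponding gap.
Let $l\le h^{2k}$ be the length of the gap.
By \eqref{eq:inv}, the segment has length at most $Ch^kl$, and $z/g^2$ varies on it by $O(h^k)$.
So it lies in $\Omega_h$, and $F$ is constant on it.
By Proposition~\ref{prop:saw}, $d_0\le F$ at its ends and $d_0\ge F+cl$ at its midpoint.
On each half of the segment, the difference quotient of $d_0$ is therefore at least $c\,h^{-k}$ in absolute value.

Suppose that $d_0\in W^{1,3+\epsilon}_{\rm loc}(G\setminus\{0\})$.
Distinct segments do not overlap, so Jensen's inequality and Fubini's theorem give
\[
\int_K|\partial_{z_0}d_0|^{3+\epsilon}\ge c\,h^{-k(3+\epsilon)}|\Omega_h'|\ge c\,\frac{h^{1-k\epsilon}}{\log(1/h)}.
\]
If $\epsilon>1/k$, the right-hand side tends to infinity as $h\to0$.
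This proves (i).

Let $(x,w)\in\Abn$.
Then $J_\xi x=0$ for some $\xi=(\xi_z,\xi_\zeta)\ne0$.
In particular $\xi_\zeta a=0$ and $\xi_z(g\A)=0$.
So either $a=0$ or $g$ is not invertible, that is, $\Abn\subset\{ag_0=0\}$.
Hence $\Omega_h$ is at distance at least $h$ from $\Abn$, and the same segments prove (ii).
\qed

\end{document}
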